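# A short proof of the contact property for the restricted three-body problem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie and Yılmaz proved, with computer assistance, that the regularized energy levels of a symmetric restricted three-body problem on $S^2$ are of contact type below and slightly above the first critical value. We give a short proof that can be checked by hand. One vector identity and two elementary inequalities replace all the validated numerics.

## 1. Introduction

### The theorem

Let $S^2\subset\mathbb R^3$ be the unit sphere and $N=(0,0,1)$. In the rotating frame, two primaries of mass $1/2$ rest at the orthogonal unit vectors $e_\pm=(\pm1,0,1)/\sqrt2$. For $q=(q_1,q_2,q_3)\in S^2$ put
$$x=q\cdot e_+,\qquad y=q\cdot e_-,\qquad R=N\times q,\qquad f(t)=\frac{t}{\sqrt{1-t^2}}.$$
Thus $f(\cos r)=\cot r$ and $f'(t)=(1-t^2)^{-3/2}$. The gravitational potential is $V=-\frac12(f(x)+f(y))$. Identifying covectors $p$ with tangent vectors, the Hamiltonian is
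$$H=\tfrac12|p|^2-p\cdot R+V=\tfrac12|v|^2+U,\qquad v=p-R,\quad U=V-\tfrac12|R|^2.$$
The substitution $q=(2u_1,2u_2,1-|u|^2)/(1+|u|^2)$ turns $\frac12|p|^2$, $-p\cdot R$ and $V$ into the terms $H_1$, $H_2$ and $U_1+U_2$ of [2]. The first Lagrange point is $L=(N,0)$, and $H(L)=-1$.

Let $\Sigma_c$ be the Moser regularization of $H^{-1}(c)$, which adds a circle of collision states at each primary (see §3).

**Theorem.** *There is $\varepsilon_0>0$ such that the following hold.*

**(a)** *For $c<-1$, $\Sigma_c$ has two components, one for each primary. Moser's map realizes each as a fibrewise star-shaped hypersurface in the cotangent bundle of a two-sphere. Each is of contact type, exactly fillable, and contactomorphic to $\mathbb{RP}^3$ with its unique tight contact structure.*

**(b)** *For $-1<c<-1+\varepsilon_0$, $\Sigma_c$ is of contact type, exactly fillable, and contactomorphic to the connected sum of two copies of the tight $\mathbb{RP}^3$.*

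**(c)** *In both ranges, every component of $\Sigma_c$ carries a periodic orbit of the regularized flow.*

### Previous work

Albers, Frauenfelder, van Koert and Paternain [1] proved the analogue for the planar problem. The spherical theorem is due to Arsie and Yılmaz [2], and theirs is the only proof I know.

They use the dilation about a primary in the stereographic chart centred at $N$. To prove that it is transverse to the energy levels, they divide a disc into three regions and treat each by a different method. Their argument relies on ten interval-arithmetic certificates, with about 19,000 boxes in total. Periodic orbits come from Taubes' proof of the Weinstein conjecture.

### What is new

We use instead the primitive
$$\lambda_\pm=p\cdot dq+d(p\cdot e_\pm)$$
of the symplectic form. It corresponds to the dilation that fixes a primary and *its own antipode*. Transversality then reduces to an identity in $\mathbb R^3$ and to the bounds $|v|\le k/\sqrt2$ and $\partial_rU\ge k$, where $r$ is the distance to the primary and $k=\cot r-\tan r$.

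This argument occupies §2 and replaces Section 3 and the appendix of [2]. It needs no subdivision into annuli and no numerical estimates. It also shows that the energy levels have no further components. Our Liouville field and Moser chart differ from those of [2], but the regularized hypersurface is the same (§3).

The remaining steps follow the plan of [1] and are proved here in full. In particular, the idea of joining two primitives near $L$ by a cut-off along a linear function comes from [1]; see also [9]. The weights in the local primitive $\lambda_0$ of §4 are those of [2]. No result of [1] or [2] is assumed. We use neither Taubes' theorem nor Weinstein handle theory.

### Cited results

The proof of the contact-type property is self-contained. To name the contact structures we use elementary Morse theory and three general facts.

* **(F1)** An exactly fillable closed contact 3-manifold is tight [5, 7].
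* **(F2)** $\mathbb{RP}^3$ has a unique positive tight contact structure up to isotopy [6, 8].
* **(F3)** A tight contact structure on a connected sum of closed 3-manifolds is the contact connected sum of tight structures on the summands [3, 4].

For periodic orbits we use two classical theorems.

* **(F4)** A compact star-shaped hypersurface in $\mathbb R^4$ carries a closed characteristic (Rabinowitz [12]).
* **(F5)** If a Hamiltonian equilibrium in dimension four has eigenvalues $\pm\mu,\pm i\nu$ with $\mu,\nu>0$, then a continuous family of nonconstant periodic orbits shrinks to it (Lyapunov's centre theorem [10]).

### Conventions

Put $\theta=p\cdot dq$ and $\omega=d\theta$. The Hamiltonian vector field $X$ is defined by $\iota_X\omega=-dH$, and a dot denotes the derivative along $X$. A primitive $\lambda$ of $\omega$ has a Liouville field $Y$, defined by $\iota_Y\omega=\lambda$, and
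$$dH(Y)=\lambda(X).$$
A hypersurface transverse to such a field is *of contact type*, with contact form $\lambda$. If it bounds a compact domain on which $\lambda$ is defined, and $Y$ points outward, that domain is an *exact filling*.

Rotation by $\pi$ about $N$ preserves $H$ and exchanges $e_+$ and $e_-$. So statements about the two primaries need only be proved for $e_+$.

## 2. Transversality

Since $|R|^2=1-q_3^2$ and $q_3=(x+y)/\sqrt2$, we have
$$H\le-1\iff |v|^2\le \Phi,\qquad \Phi:=-2(U+1)=f(x)+f(y)-1-\tfrac12(x+y)^2. \tag{1}$$
Let $D_\pm$ be the open spherical cap of radius $\pi/4$ about $e_\pm$. Thus $D_+=\{x>1/\sqrt2\}$, $D_-=\{y>1/\sqrt2\}$, and $\pm q_1>0$ on $D_\pm$.

**Lemma 1.** *We have $\Phi(N)=0$, and $\Phi<0$ outside $D_+\cup D_-\cup\{N\}$.*

*Proof.* Outside the caps, $x,y\le1/\sqrt2$, so $f(x),f(y)\le1$. If $x$ or $y$ is negative, then $f(x)+f(y)<1$ and $\Phi<0$. Otherwise $f(x)+f(y)\le\sqrt2(x+y)$, so $\Phi\le-\frac12(x+y-\sqrt2)^2$. This is negative unless $q=N$, where $\Phi=0$. ∎

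On $D_+\setminus\{e_+\}$ use geodesic polar coordinates $(r,\varphi)$ about $e_+$, with $\varphi=0$ pointing towards $N$. Write
$$x=\cos r,\qquad s=\sin r,\qquad t=\cos\varphi,\qquad y=st,\qquad k=\cot r-\tan r>0.$$

**Lemma 2.** *On $D_+\setminus\{e_+\}$ we have $\Phi\le\frac12k^2$ and $\partial_rU\ge k$.*

*Proof.* For $y\le0$ we have $\partial_y\Phi=f'(y)-x-y\ge0$. So it suffices to prove the first inequality for $0\le y\le s$. There $1-y^2\ge x^2$, so $f(y)\le y/x$. With $\sigma=x+y$, two uses of $ab\le\frac12(a^2+b^2)$ give
$$\Phi\le\cot r+\Big(\frac\sigma x-\frac{\sigma^2}2\Big)-2\le\frac{1+\cot^2r}{2}+\frac1{2x^2}-2=\frac{k^2}2 .$$

For the second inequality, differentiate (1) using $\partial_rx=-s$ and $\partial_ry=xt$:
$$2\,\partial_rU=\frac1{s^2}-xt\,f'(y)+\big[t\cos2r-xs(1-t^2)\big].$$
Put $t_+=\max(t,0)$. Since $0<f'(y)\le x^{-3}$, we have $xtf'(y)\le t_+/x^2$. Also
$$t\cos2r\ge\min(t,0),\qquad xs(1-t^2)\le\tfrac12(1-t^2)\le1-|t|,$$
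so the bracket is at least $t_+-1$. Therefore
$$2\,\partial_rU\ge\frac1{s^2}-\frac{t_+}{x^2}-(1-t_+)\ge\frac1{s^2}-\frac1{x^2}=k(\cot r+\tan r)\ge2k.\qquad∎$$

**Proposition 3.** *At every point over $D_\pm\setminus\{e_\pm\}$ with $H\le-1$, we have $\lambda_\pm(X)>0$.*

*Proof.* Write $e=e_+$, and let $\nabla$ be the gradient on the sphere. Hamilton's equations in $\mathbb R^3$ are
$$\dot q=v,\qquad \dot p=-|p|^2q-N\times p-\nabla V.$$
Hence $\lambda_+(X)=p\cdot v-x|p|^2+p\cdot(N\times e)-e\cdot\nabla V$.

Substitute $p=v+R$. The tangential part of $e$ is $e-xq=-s\,\partial_r$, so the terms not containing $v$ add up to
$$R\cdot\big(N\times(e-xq)\big)-e\cdot\nabla V=e\cdot\nabla\big(\tfrac12|R|^2-V\big)=s\,\partial_rU.$$
Collecting the other terms gives the identity
$$\boxed{\;\lambda_+(X)=(1-x)|v|^2+v\cdot(N\times w)+s\,\partial_rU,\qquad w=e+(1-2x)q.\;}$$
Here $|w|^2=2(1-x)<2s^2$. By (1) and Lemma 2, $|v|\le k/\sqrt2$. So the middle term has absolute value less than $sk$. The last term is at least $sk$ by Lemma 2, and the first is nonnegative. ∎

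In particular, $L$ is the only critical point of $H$ with $H\le-1$.

## 3. Regularization and proof of (a)

### The regularized phase space

On $D_+$ use the stereographic coordinate $\zeta=\tan(r/2)e^{i\varphi}$, and write $\theta=\operatorname{Re}(P\,d\zeta)$. Since $s\,\partial_r\zeta=\zeta$, we have $p\cdot e_+=-\operatorname{Re}(P\zeta)$. Hence
$$\lambda_+=-\operatorname{Re}(\zeta\,dP).$$

Following Moser [11], regard $P\in\mathbb C\subset\mathbb{CP}^1$ as the position and $-\zeta$ as the momentum. Then $\lambda_+$ is the canonical form of $T^*\mathbb{CP}^1$, and its Liouville field $Y_+$ is the fibrewise radial field. Near the fibre over $P=\infty$ there are cotangent coordinates $(\xi,\eta)$ with
$$P=1/\xi,\qquad \zeta=\eta\,\xi^2,\qquad \lambda_+=\operatorname{Re}(\eta\,d\xi).$$
Adding the fibre $\xi=0$ enlarges $T^*D_+$ to the open set $M_+=\{|\zeta|<\tan(\pi/8)\}\subset T^*\mathbb{CP}^1$. Doing this at both primaries enlarges $T^*(S^2\setminus\{-e_+,-e_-\})$ to a symplectic manifold $M$, which contains $M_+$ and $M_-$ as disjoint open sets.

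The result does not depend on the conformal coordinate. Indeed, let $\zeta'=\zeta g(\zeta)$ with $g$ holomorphic and $g(0)\ne0$, and put $j=d\zeta'/d\zeta$. The transition map is $(\xi',\eta')=(j\xi,\ g\eta/j^2)$, which extends to a diffeomorphism across $\xi=0$. So our regularization agrees with that of [2], which uses a translate of the stereographic coordinate centred at $N$.

### The regularized levels

Choose a function $\rho$ on $S^2$ that is smooth and positive away from $e_\pm$, equals $|\zeta|$ near each primary, and equals $1$ near $N$. Put $E_c=\rho\,(H-c)$. We have
$$|p|=\tfrac12(1+|\zeta|^2)|P|,\qquad \cot r=\frac{1-|\zeta|^2}{2|\zeta|}.$$
So, over a neighbourhood of $e_+$,
$$E_c=\frac{(1+|\zeta|^2)^2}{8}|\eta|-\frac{1-|\zeta|^2}{4}-|\eta|\operatorname{Re}\big(\bar\xi\,d\zeta(R)\big)-|\eta||\xi|^2\big(\tfrac12f(y)+c\big). \tag{2}$$
Thus $E_c$ extends continuously to $M$. It equals $-1/4$ on the zero sections in $M_\pm$ and is smooth elsewhere. Define
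$$\Sigma_c=\{E_c=0\},\qquad W_c=\{E_c\le0\}.$$

On $\xi=0$, formula (2) reads $E_c=|\eta|/8-1/4$. So $\Sigma_c$ is $H^{-1}(c)$ together with the two collision circles $\{\xi=0,\ |\eta|=2\}$, and $dE_c(Y_\pm)=1/4$ on these circles.

The regularized flow on $\Sigma_c$ is the Hamiltonian flow of $E_c$. On $H^{-1}(c)$ its generator is $\rho X$, and $dE_c(Y_\pm)=\rho\,\lambda_\pm(X)$. Proposition 3 therefore gives
$$dE_c(Y_\pm)>0\quad\text{on }\Sigma_c\cap M_\pm,\qquad\text{for all }c\le-1. \tag{3}$$

*Every sublevel set of $E_c$ is compact.* Such a set stays away from $-e_\pm$, where $U\to+\infty$. Outside small discs about $e_\pm$, the momentum $p$ is bounded on it. Over these discs,
$$E_c\ge\tfrac18|\zeta||P|^2-C|\zeta||P|-C$$
for a constant $C$. This bounds $|\zeta|(1+|P|^2)$, which is twice the length of the covector in $T^*\mathbb{CP}^1$.

### Proof of (a)

Let $c<-1$. By Lemma 1, $W_c$ is the disjoint union of the two compact sets $W_c\cap M_\pm$. Each contains the zero section of $T^*\mathbb{CP}^1$ in its interior. By (3), a ray in a cotangent fibre can cross the boundary only outwards and transversally. By compactness it does so exactly once.

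Hence $\Sigma_c\cap M_\pm$ is fibrewise star-shaped, with exact filling $W_c\cap M_\pm$. Radial projection multiplies the canonical form by a positive function, so it is a contactomorphism onto the unit cotangent bundle $S^*S^2\cong\mathbb{RP}^3$. By (F1) and (F2), this is the unique tight structure. ∎

## 4. Joining the two primitives at $L$

Put $W=W_{-1}$ and $W^\pm=W\cap M_\pm$. By Lemma 1, $W=W^+\sqcup\{L\}\sqcup W^-$.

Near $L$ use canonical coordinates $z=(q_1,q_2,p_1,p_2)$, where now $p_1,p_2$ are defined by $\theta=p_1dq_1+p_2dq_2$. At $1/\sqrt2$ the values of $f,f',f''$ are $1,\,2\sqrt2,\,12$. Since $x,y=(q_3\pm q_1)/\sqrt2$, this gives $V=-1-2q_1^2+q_2^2+O(|z|^3)$. Thus $H=-1+Q+O(|z|^3)$, where
$$Q=\tfrac12(p_1^2+p_2^2)+q_2p_1-q_1p_2-2q_1^2+q_2^2 .$$
Up to errors $O(|z|^2)$, the equations of motion are
$$\dot q_1=p_1+q_2,\qquad \dot q_2=p_2-q_1,\qquad \dot p_1=p_2+4q_1,\qquad \dot p_2=-p_1-2q_2. \tag{4}$$
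In terms of the linear function $G=2q_1+p_2$,
$$2Q=(p_1+q_2)^2+q_2^2+G^2+4q_1^2-6Gq_1. \tag{5}$$
In particular, $L$ is a nondegenerate critical point of index one.

**Proposition 4.** *On a neighbourhood of $W$ there is a primitive $\lambda$ of $\omega$ whose Liouville field $Y$ satisfies $dE_{-1}(Y)>0$, both on $\Sigma_{-1}\setminus\{L\}$ and on a punctured neighbourhood of $L$.*

*Proof.* Near $L$ put
$$\lambda_0=\theta+\tfrac12d(q_1p_1-q_2p_2),\qquad F_\pm=p\cdot e_\pm-\tfrac12(q_1p_1-q_2p_2),$$
so that $\lambda_\pm=\lambda_0+dF_\pm$. We have $\sqrt2F_+=p_1+O(|z|^2)$, and (4) gives
$$\dot G=p_1+O(|z|^2),\qquad \sqrt2\,\dot F_+=G+2q_1+O(|z|^2),$$
$$\lambda_0(X)=(p_1+q_2)^2+\tfrac12(p_1^2+p_2^2)+2q_1^2+O(|z|^3).$$

We claim that there are constants $a,C>0$ and a closed ball $B$ about $L$, on which $\rho=1$, such that
$$\lambda_0(X)\ge a|z|^2,\qquad F_+\dot G\ge-C|z|^4\qquad\text{on }B, \tag{6}$$
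$$G\ge a|z|,\qquad \dot F_+>0\qquad\text{on }B\cap W^+. \tag{7}$$
The first bound in (6) holds because the quadratic part of $\lambda_0(X)$ is positive definite. The second follows from $\sqrt2F_+\dot G\ge-\frac14(\sqrt2F_+-\dot G)^2$.

For (7), note that the four squares in (5) form a positive definite form. Near $L$, the condition $H\le-1$ therefore forces $Gq_1\ge a|z|^2$ for some $a>0$. On $W^+$ we have $0<q_1\le|z|$, so $G\ge a|z|$. The formula for $\dot F_+$ then gives $\dot F_+>0$ if $B$ is small. This proves the claim.

Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$ define, on $B$,
$$\lambda=\lambda_0+d\big(\chi(G/\delta)F_++\chi(-G/\delta)F_-\big).$$
Near $L$ this equals $\lambda_0$, so $\lambda(X)>0$ on a punctured neighbourhood of $L$. On $B\cap W^+$ we have $G>0$, and so
$$\lambda(X)=\lambda_0(X)+\chi(G/\delta)\,\dot F_++\delta^{-1}\chi'(G/\delta)\,F_+\dot G .$$
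By (7), the middle term is nonnegative, and the last term vanishes unless $|z|\le2\delta/a$. By (6), it follows that
$$\lambda(X)\ge(a-C'\delta)|z|^2,$$
with $C'$ independent of $\delta$. Fix $\delta$ so small that $C'\delta<a$ and $2\delta/a$ is less than the radius of $B$. Then $\lambda(X)>0$ on $B\cap W^+$. The symmetry $z\mapsto-z$ gives the same on $B\cap W^-$.

Finally, put $\lambda=\lambda_\pm$ on the disjoint open sets
$$O_\pm=M_\pm\setminus\{z\in B:\pm G\le2\delta\}.$$
This agrees with the previous definition on $O_\pm\cap B$. By (7) and the choice of $\delta$, the sets $O_+$, $O_-$ and $\operatorname{int}B$ cover $W$. On $\Sigma_{-1}\cap O_\pm$ the required inequality is (3). On $\operatorname{int}B$ we have $dE_{-1}(Y)=\lambda(X)$, which was treated above. ∎

## 5. Proofs of (b) and (c)

### Proof of (b)

Write $E=E_{-1}$. By Proposition 4, $\Sigma_{-1}$ has a compact neighbourhood $K$, disjoint from the two zero sections, such that $dE(Y)>0$ on $K\setminus\{L\}$. For small $\varepsilon\ne0$ and $\tau\in[0,1]$ consider
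$$E^{\varepsilon,\tau}=E-\varepsilon(1-\tau+\tau\rho).$$
Its zero set is $\{E=\varepsilon\}$ for $\tau=0$ and $\Sigma_{-1+\varepsilon}$ for $\tau=1$. None of these zero sets contains $L$. Since $E$ has compact sublevel sets, they all lie in the interior of $K$ when $|\varepsilon|$ is small.

Near $L$ we have $d\rho=0$, and on the rest of $K$ the function $dE(Y)$ has a positive lower bound. So for small $|\varepsilon|$ and all $\tau$,
$$dE^{\varepsilon,\tau}(Y)=dE(Y)-\varepsilon\tau\,d\rho(Y)>0\quad\text{on }K\setminus\{L\}. \tag{8}$$
Taking $\tau=1$ shows that $\Sigma_{-1+\varepsilon}$ is of contact type. The compact sets $W_{-1+\varepsilon}$ decrease to $W$ as $\varepsilon\downarrow0$. For small $\varepsilon>0$ they therefore lie in the domain of $\lambda$ and are exact fillings.

It remains to identify the contact manifold. By (8), the zero sets of $E^{\varepsilon,\tau}$ form a smooth family of closed regular hypersurfaces as $\tau$ varies. So $\Sigma_{-1+\varepsilon}$ is diffeomorphic to $\{E=\varepsilon\}$, for either sign of $\varepsilon$.

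Now let $\varepsilon>0$. By (a), $\{E=-\varepsilon\}$ consists of two copies of $\mathbb{RP}^3$, one in $W^+$ and one in $W^-$. The only critical point of $E$ in $\{|E|\le\varepsilon\}$ is $L$, of index one. The two halves of the cone $\{Q<0\}$ have opposite signs of $q_1$, so the corresponding Morse handle joins the two copies. Hence
$$\Sigma_{-1+\varepsilon}\cong\mathbb{RP}^3\#\mathbb{RP}^3.$$
Orientations do not matter here, since $\mathbb{RP}^3$ has an orientation-reversing diffeomorphism. The contact structure is tight by (F1). By (F3) and (F2), it is the connected sum of two copies of the tight $\mathbb{RP}^3$. ∎

### Proof of (c)

For $c<-1$ we argue as in [1]. Each component is contactomorphic to $S^*S^2$, whose double cover is the standard contact $S^3$. The lifted contact form is a positive function times the standard one, so it is induced by a star-shaped hypersurface in $\mathbb R^4$. By (F4) it has a closed characteristic, which projects to a periodic orbit on the given component.

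The linear system (4) has characteristic polynomial $\mu^4-5$. By (F5), a continuous family of periodic orbits shrinks to $L$. By (7) and symmetry, $F_\pm$ increases strictly along orbits in $B\cap W^\pm$. So the small orbits of the family have energy greater than $-1$. Their energies vary continuously and tend to $-1$, and therefore fill an interval $(-1,-1+\varepsilon_0)$. ∎

## References

1. P. Albers, U. Frauenfelder, O. van Koert, G. P. Paternain, *Contact geometry of the restricted three-body problem*, Comm. Pure Appl. Math. 65 (2012), 229–263.
2. A. Arsie, K. Yılmaz, *Contact geometry of the restricted three-body problem on $\mathbb S^2$*, Nonlinearity 39 (2026), no. 7; arXiv:2411.10885.
3. V. Colin, *Chirurgies d'indice un et isotopies de sphères dans les variétés de contact tendues*, C. R. Acad. Sci. Paris Sér. I 324 (1997), 659–663.
4. F. Ding, H. Geiges, *A unique decomposition theorem for tight contact 3-manifolds*, Enseign. Math. 53 (2007), 333–345.
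5. Y. Eliashberg, *Filling by holomorphic discs and its applications*, London Math. Soc. Lecture Note Ser. 151 (1990), 45–67.
6. Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992), 165–192.
7. M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.
8. K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000), 309–368.
9. L. Liu, P. A. S. Salomão, *Finite energy foliations and global dynamics in the restricted three-body problem*, arXiv:2506.17867.
10. K. R. Meyer, D. C. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 3rd ed., Springer, 2017.
11. J. Moser, *Regularization of Kepler's problem and the averaging method on a manifold*, Comm. Pure Appl. Math. 23 (1970), 609–636.
12. P. H. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978), 157–184.
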